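# The limiting absorption principle and its exceptional set for the Kramers–Fokker–Planck operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the limiting absorption principle for the Kramers–Fokker–Planck operator outside a closed null set of energies. The potential need not be analytic and may grow like $|x|^a$ for any $a<1$. Away from the thresholds, embedded eigenvalues are discrete and have finite algebraic multiplicity, and their root vectors decay exponentially. Below the first positive threshold they are the only exceptional energies. Above it, the exceptional set is discrete away from the thresholds if $\nabla V=O(e^{-c|x|^{1/2}})$. For a Schwartz potential, however, it can contain a Cantor set of accumulation points of non-real eigenvalues. This disproves a non-accumulation statement in the literature.

## 1. Introduction

Let $n\ge1$ and let $V\in C^1(\mathbb R^n)$ be real. On $\mathcal H=L^2(\mathbb R^{2n}_{x,v})$ consider
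$$P=P_0+W,\qquad P_0=N+v\cdot\nabla_x,\qquad N=-\Delta_v+\tfrac14|v|^2-\tfrac n2,\qquad W=-\nabla V(x)\cdot\nabla_v .$$
Write $R(z)=(P-z)^{-1}$, $R_0(z)=(P_0-z)^{-1}$ and $\mathcal H^s=\langle x\rangle^{-s}\mathcal H$, with norm $\|\cdot\|_s$. The thresholds are the non-negative integers. Put $\mathcal I=(0,\infty)\setminus\mathbb N$.

### Previous results

Wang [W2] assumes
$$|V(x)|+\langle x\rangle|\nabla V(x)|\le C\langle x\rangle^{-\rho},\qquad\rho>0. \tag{1.1}$$
He defines the sets $\mathcal E_\pm$ of real resonances as the sets of $\lambda\in\mathcal I$ for which $(1+R_0(\lambda\pm i0)W)u=0$ has a solution $u\in\mathcal H^{-s}\setminus\mathcal H$. They do not depend on $s\in(\frac12,\frac{1+\rho}2)$. His main theorem (Theorem 1.1 of the arXiv version) states:

* **(a)** $\sigma_p(P)$ and $\mathcal E_\pm$ accumulate only at thresholds.
* **(b)** For $s>\frac12$, the limits $R(\lambda\pm i0)$ exist in $\mathcal L(\mathcal H^s,\mathcal H^{-s})$ and are continuous on $\mathcal I\setminus(\sigma_p(P)\cup\mathcal E_\pm)$.

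He also proves polynomial decay of embedded eigenfunctions. He leaves open their exponential decay and the algebraic multiplicity of embedded eigenvalues.

More recently, Wang continued the dilated resolvent meromorphically across $\mathcal I$ for dilation-analytic potentials, including $\pm\langle x\rangle^a$ with $a<1$ [W3], and located its poles at large friction [W4]. The threshold $0$ is studied for decaying potentials in [W1, NW, PWZ].

The proof of (a) has a gap. In [W2, Proposition 3.3], the equation $u=-R_0(z)Wu$ is applied to every vector in the span of states belonging to different values of $z$. Part (b) is unaffected, but the size of its exceptional set is left undetermined.

### New results

We work under the following hypothesis.

**(H)** $\nabla V=F+F_{\rm sr}$, where $F$ is real and $C^1$, and for some $\epsilon>0$
$$|F|+\langle x\rangle\big(|\partial F|+|F_{\rm sr}|\big)\le C\langle x\rangle^{-\epsilon}.$$

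Condition (1.1) implies (H) with $F=0$. Hypothesis (H) also allows us to add any $C^2$ potential with $\partial^\alpha V=O(\langle x\rangle^{a-|\alpha|})$ for $|\alpha|=1,2$ and some $a<1$.

Call $\lambda\in\mathcal I$ *regular* if it has a complex neighbourhood free of non-real spectrum in which, for every $s>\frac12$, the function $R(z)\in\mathcal L(\mathcal H^s,\mathcal H^{-s})$ extends norm-continuously to the real axis from each half-plane. Let $\mathcal Z$ be the relatively closed set of non-regular points of $\mathcal I$.

**Theorem A.** *Assume (H).*

1. *The set $\mathcal Z$ has Lebesgue measure zero and contains $\sigma_p(P)\cap\mathcal I$. Under (1.1), $\mathcal E_+=\mathcal E_-$ and $\mathcal Z=(\sigma_p(P)\cap\mathcal I)\cup\mathcal E_+$.*
2. *The eigenvalues in $\mathcal I$ have finite algebraic multiplicity and have no accumulation point in $\mathcal I$. Every root vector $u$ of such an eigenvalue $\lambda$ satisfies $e^{\kappa|x|}u\in\mathcal H$ for all $\kappa<\sqrt{\lceil\lambda\rceil-\lambda}$.*
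3. *One has $\mathcal Z\cap(0,1)=\sigma_p(P)\cap(0,1)$. Under (1.1), $\mathcal E_\pm\cap(0,1)=\emptyset$. Non-real eigenvalues satisfy $\operatorname{Re}z\ge\frac12$ and have no accumulation point in $[0,1)$.*
4. *If $|\nabla V|\le Ce^{-c|x|^{1/2}}$ with $c>0$, then $\sigma_p(P)\cup\mathcal Z$ has no accumulation point in $\mathcal I$.*

**Theorem B.** *Let $n\ge1$ and $\lambda_0\in(1,\infty)\setminus\mathbb N$. There are a real radial $V\in\mathcal S(\mathbb R^n)$ and a Cantor set $\mathcal C\subset\mathcal I$ containing $\lambda_0$ with the following properties: $\mathcal C\subset\mathcal E_\pm$, and every point of $\mathcal C$ is a limit of non-real eigenvalues of $P$.*

Theorem A extends (b) from forces of size $|x|^{-1-\rho}$ to forces of size $|x|^{-\epsilon}$, without analyticity. It removes the resonances from the exceptional set in $(0,1)$ and answers both questions of [W2] mentioned above. It also proves (a) for embedded eigenvalues, in the half-plane $\operatorname{Re}z<1$, and for the potentials in part 4.

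Theorem B shows that (a) is false in general, in every dimension and for every $\rho$. It also shows that the endpoint $1$ in Theorem A(3) is optimal. We do not treat accumulation at positive thresholds, and we do not claim that the exponent $\frac12$ in Theorem A(4) is optimal.

Several ideas come from elsewhere. The channel decomposition of $R_0$ is a variant of that in [W1]. The weights in Section 4 follow Froese and Herbst [FH]. The symmetry $v\mapsto-v$ was exploited in [HHS, W4], and part of Section 6 adapts the theory of spectral points of type $\pi_+$ [AJT]. The exponent $\frac12$, the use of quasi-analyticity, and the first examples of accumulation for complex Schrödinger potentials are due to Pavlov [Pa]. Bögli [B] built such examples by successively adding distant perturbations. Our perturbations are real and of Wigner–von Neumann type.

## 2. Preliminaries

### 2.1 Quoted facts

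Inner products are linear in the second argument. Put $\Lambda=(N+1)^{1/2}$. The operators $v\Lambda^{-1}$ and $\nabla_v\Lambda^{-1}$ are bounded.

The following facts are standard when $\nabla V\to0$ [HN, W1]. The operators $P_0$ and $P$ are maximal accretive, with core $C_c^\infty$ and the same maximal domain, and
$$\|Nu\|+\|\langle D_x\rangle^{2/3}u\|\le C\|(P_0+1)u\|.\tag{2.1}$$
Both $W$ and $\mathbf 1_{|x|\le R}$ are compact from $D(P)$ to $\mathcal H$. Outside $[0,\infty)$, the spectrum of $P$ consists of isolated eigenvalues of finite algebraic multiplicity.

Let $Ju(x,v)=u(x,-v)$ and $T^\sharp=JT^*J$. Then $P^\sharp=P$. Also $P$ commutes with complex conjugation, so it suffices to work in the upper half-plane. The operators $W$ and $R_0(z)$ are symmetric for the bilinear form
$$\beta(u,w)=\int u(x,-v)\,w(x,v)\,dx\,dv .$$

Let $h=-\Delta+q$ on $\mathbb R^n$, where $q\in C^1$ is real and $|q|+\langle x\rangle|\nabla q|\le C\langle x\rangle^{-\epsilon}$. Put $L^{2,s}=\langle x\rangle^{-s}L^2$ and $r=|x|$. We use two classical results ([IS]; see also [Y, Chapter 11]).

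* **(S1)** For $s>\frac12$, the resolvent $(h-E)^{-1}\in\mathcal L(L^{2,s},L^{2,-s})$ extends norm-continuously to $E>0$ from each half-plane.
* **(S2)** If $s>\frac12$ is close enough to $\frac12$, $E>0$ and $g\in L^{2,s}$, then $(\partial_r\mp i\sqrt E)(h-E\mp i0)^{-1}g\in L^{2,s-1}$.

We also use the boundary uniqueness theorem for bounded holomorphic functions.

* **(U)** If $d\not\equiv0$ is continuous on a closed half-disc and holomorphic inside, then $\log|d|$ is locally integrable on the open diameter.

In particular, the real zeros of such a $d$ form a null set. Moreover, a bound $|d(z)|\le Ce^{-c/|z-\lambda|}$ near the centre $\lambda$ is impossible.

### 2.2 The free operator

Fix an integer $k_0\ge0$ and a small closed disc $\Omega$, centred on the real axis, in the strip $k_0<\operatorname{Re}z<k_0+1$. Put $\Omega_+=\Omega\cap\{\operatorname{Im}z\ge0\}$. Resolvents at real points of $\Omega_+$ are limits from above. Fix $\kappa_0>0$ such that $\operatorname{Re}z+\kappa_0^2<k_0+1$ on $\Omega$.

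For $i\in\mathbb Z^n$, let $\mathbf 1_i$ be the indicator of $x\in i+[0,1)^n$. Write $T\in\mathcal O_p$ if, for some $\kappa_1>\kappa_0$,
$$\|\mathbf 1_iT\mathbf 1_j\|\le C\langle i\rangle^{-p}e^{-\kappa_1|i-j|}.$$
This class is stable under $\sharp$. By Schur's test, every $T\in\mathcal O_p$ satisfies
$$\|e^\phi Tu\|_{s+p}\le C\|e^\phi u\|_s,\tag{2.2}$$
uniformly for bounded $s$ and for real functions $\phi$ obeying, with a fixed $M$,
$$|\phi(x)-\phi(y)|\le\kappa_0|x-y|+M.\tag{2.3}$$

Let $\psi_\alpha$ be the real normalized Hermite functions, so that $N\psi_\alpha=|\alpha|\psi_\alpha$. Put
$$\mathfrak E_k=\ker(N-k)\subset L^2(\mathbb R^n_v),\qquad \mathfrak E=\bigoplus_{k\le k_0}\mathfrak E_k,\qquad \mathcal K=L^2(\mathbb R^n_x;\mathfrak E)\subset\mathcal H .$$
On $\mathfrak E_k$ we have $J=(-1)^k$. For $p\in\mathfrak E$ and $\zeta\in\mathbb C^n$, put $\tau_\zeta p=p(\cdot+2i\zeta)$.

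The fibre operator $\widehat P_0(\zeta)=N+iv\cdot\zeta$ has compact resolvent. Its eigenvalues $k+\zeta\cdot\zeta$ are semisimple, with Riesz projections
$$\Pi_k^\zeta f=\sum_{|\alpha|=k}\tau_\zeta\psi_\alpha\int(\tau_\zeta\psi_\alpha)f\,dv .$$
See [W1] for real $\zeta$; the general case follows by a real translation in $v$.

Let $A:\mathcal K\to\mathcal H$ be the Fourier multiplier in $x$ with symbol $e^{-2|\xi|^2}\tau_\xi$. Its convolution kernel is a polynomial times $e^{-|v|^2/4-|x-v|^2/4}$. Put $B=A^\sharp$, and put $\Theta=e^{4(z-N)}$ on $\mathcal K$. With $\Delta=\Delta_x$,
$$P_0A=A(-\Delta+N),\qquad BA=e^{4\Delta}.$$
On $\mathcal K$ we also have the identity
$$1=\Theta e^{4\Delta}+m_z(-\Delta+N-z),\qquad m_z=\int_0^4e^{-t(-\Delta+N-z)}dt\in\mathcal O_0.\tag{2.4}$$

**Lemma 1.** *There is an operator $S=S(z)$, holomorphic near $\Omega$, such that*
$$(P_0-z)S=1-A\Theta B\ \text{ on }\mathcal H,\qquad S(P_0-z)=1-A\Theta B\ \text{ on }D(P_0).\tag{2.5}$$
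*Both $\Lambda S$ and $S\Lambda$ belong to $\mathcal O_0$, uniformly in $z$. Both $\Lambda S$ and $B$ are compact from $\mathcal H^s$ to $\mathcal H^{s'}$ when $s'<s$.*

*Proof.* Put $t_k=\zeta\cdot\zeta+k-z$. The symbol of $A\Theta B$ is $\sum_{k\le k_0}e^{-4t_k}\Pi_k^\zeta$. Define $S$ by the symbol
$$S(z,\zeta)=(\widehat P_0(\zeta)-z)^{-1}\Big(1-\sum_{k\le k_0}e^{-4t_k}\Pi_k^\zeta\Big).$$
Take $\kappa_1$ slightly larger than $\kappa_0$. In the tube $|\operatorname{Im}\zeta|\le\kappa_1$ we have $\operatorname{Re}t_k>0$ for $k>k_0$. The singularities at $t_k=0$ with $k\le k_0$ are removable. So $\Lambda S(z,\zeta)$ is holomorphic and compact-valued in the tube.

For real $\xi$, (2.1) gives $\|\Lambda(\widehat P_0(\xi)+1)^{-1}\|\le C\langle\xi\rangle^{-1/3}$. Since
$$\widehat P_0(\xi+i\eta)-z=\widehat P_0(\xi)+1-(v\cdot\eta+z+1),$$
a Neumann series gives the same bound for $\Lambda(\widehat P_0(\xi+i\eta)-z)^{-1}$ when $|\xi|$ is large. The operators $e^{-4t_k}\Pi^\zeta_k$ are bounded in the tube, by their explicit form. Hence $\Lambda S(z,\zeta)$ is bounded there and tends to zero at infinity. By transposition, the same holds for $S(z,\zeta)\Lambda$.

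A contour shift now bounds $e^{\eta\cdot x}\Lambda Se^{-\eta\cdot x}$ and $e^{\eta\cdot x}S\Lambda e^{-\eta\cdot x}$ for $|\eta|\le\kappa_1$. Taking $\eta$ parallel to $i-j$ proves membership in $\mathcal O_0$.

Finally, the symbols of $\Lambda S$ and $B$ are continuous, compact-valued and vanish at infinity. Thus $\mathbf 1_i\Lambda S$ and $\mathbf 1_iB$ are compact. With (2.2), this proves the last assertion. ∎

### 2.3 Removing the long-range force

Let $\chi\in C_c^\infty$ equal $1$ on the unit ball. Replace $F$ by $(1-\chi(x/R))F$, put the difference into $F_{\rm sr}$, and decrease $\epsilon$. In this way we may assume that $\epsilon\le1$ and that
$$\delta=\sup\langle x\rangle^\epsilon\big(|F|+\langle x\rangle|\partial F|\big)$$
is as small as we wish. Put
$$q=\tfrac14|F|^2,\qquad H=-\Delta+q+N\ \text{ on }\mathcal K,\qquad A_F=e^{-v\cdot F/2}A,\qquad B_F=A_F^\sharp=Be^{v\cdot F/2}.$$
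The operator $H$ is a finite direct sum of the self-adjoint operators $h+k$.

**Lemma 2.** *One has $B_FA_F=e^{4\Delta}$ and*
$$PA_F=A_FH+Y,\qquad B_FP=HB_F+Y^\sharp,\qquad Y=Y_F-F_{\rm sr}\cdot\nabla_vA_F.\tag{2.6}$$
*Here $\Lambda A_F,B_F,\nabla_xB_F\in\mathcal O_0$, $A_F-A\in\mathcal O_\epsilon$, and $Y,Y_F\in\mathcal O_{1+\epsilon}$. The $\mathcal O_0$ bounds are uniform for $\delta\le1$. The bounds for $A_F-A$ and $Y_F$ are $O(\delta)$.*

*Proof.* A direct computation gives
$$e^{v\cdot F/2}(P_0-F\cdot\nabla_v)e^{-v\cdot F/2}=P_0+q-\tfrac12\,v\cdot(\partial F)v .$$
This proves the first identity in (2.6), with
$$Y_F=e^{-v\cdot F/2}\big(qA-Aq-\tfrac12(v\cdot(\partial F)v)A\big).$$
The second follows by applying $\sharp$, and $B_FA_F=BA$. The bounds follow from the Gaussian form of the kernel of $A$ and the inequality $|q(x)-q(y)|\le C\delta^2\langle x\rangle^{-1-\epsilon}\langle x-y\rangle^{3}$. ∎

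## 3. The limiting absorption principle

Let $\frac12<s<\frac{1+\epsilon}2$. For $z\in\Omega_+$ define
$$G(z)=A_F(H-z)^{-1}\Theta B+S .$$
By (S1), $\Lambda G(z)\in\mathcal L(\mathcal H^s,\mathcal H^{-s})$ is continuous on $\Omega_+$. By (2.5) and (2.6),
$$(P-z)G(z)=1+K(z),\qquad K(z)=(A_F-A)\Theta B+Y(H-z)^{-1}\Theta B+WS.\tag{3.1}$$

Apply Lemma 1 with $\frac12<s'<s$. It shows that $K(z)$ is compact from $\mathcal H^s$ to $\mathcal H^{(1+\epsilon)/2}$. Thus $K(z)$ is compact on $\mathcal H^s$, and $\ker(1+K(z))$ does not depend on $s$. The function $K$ is continuous on $\Omega_+$ and holomorphic inside.

**Lemma 3.** *If $\delta$ is small, then $G(z)$ is injective on $\mathcal H^s$ for all $z\in\Omega_+$.*

*Proof.* Suppose $G(z)f=0$, and put $w=(H-z)^{-1}\Theta Bf$. Applying $B_F$ gives $e^{4\Delta}w=-B_FSf$. Also $(-\Delta+N-z)w=\Theta Bf-qw$. Hence (2.4) gives
$$\|w\|_{-s}\le C\|f\|_s+C\delta^2\|w\|_{-s},$$
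with $C$ independent of $\delta$ and $s$. So $\|w\|_{-s}\le C\|f\|_s$. Applying $P_0-F\cdot\nabla_v-z$ to $G(z)f=0$ gives
$$0=f+(A_F-A)\Theta Bf+Y_Fw-F\cdot\nabla_vSf .$$
Therefore $\|f\|_s\le C\delta\|f\|_s$, and $f=0$. ∎

**Proposition 4.** *After shrinking $\Omega$ about its centre, there is a function $d\not\equiv0$, continuous on $\Omega_+$ and holomorphic inside, whose zeros are exactly the non-real eigenvalues and the points of $\mathcal Z$ in $\Omega_+$. Away from these zeros,*
$$\|R(z)\|_{\mathcal H^s\to\mathcal H^{-s}}\le C/|d(z)|.\tag{3.2}$$

*Proof.* Let $\operatorname{Im}z>0$, so that $G(z)$ maps into $D(P)$. If $1+K(z)$ has a kernel, then $z$ is an eigenvalue by Lemma 3. Otherwise $P-z$ has dense range. In that case $z\notin\sigma(P)$ and
$$R(z)=G(z)(1+K(z))^{-1}.$$

It follows that a real $\lambda$ is regular if $1+K(\lambda)$ is invertible. Conversely, suppose that $\lambda$ is regular and $(1+K(\lambda))f=0$. Then $G(\lambda)f=\lim_{z\to\lambda}R(z)(1+K(z))f=0$, so $f=0$.

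Shrink $\Omega$ and choose $K_0$ of finite rank with $\|K(z)-K_0\|\le\frac12$ on $\Omega_+$. Put
$$d(z)=\det\big(1+K_0(1+K(z)-K_0)^{-1}\big).$$
This vanishes exactly where $1+K(z)$ is not invertible, and Cramer's rule gives (3.2). Since the non-real spectrum is discrete, $d\not\equiv0$. ∎

**Proof of Theorem A(1).** By Proposition 4 and (U), $\mathcal Z$ is a null set. An eigenfunction $u$ with eigenvalue $\lambda\in\mathcal I$ belongs to $\mathcal H^s$, by Corollary 6 below. Since $R(z)u=(\lambda-z)^{-1}u$, we get $\lambda\in\mathcal Z$.

Under (1.1), take $F=0$. Then $G=R_0$ and $K=WR_0$. The $\beta$-transpose of $1+WR_0$ is $1+R_0W$ on $\mathcal H^{-s}$, so their kernels have the same finite dimension. Since $R_0$ is injective,
$$\ker(1+R_0(\lambda)W)=R_0(\lambda)\ker(1+K(\lambda)).\tag{3.3}$$
A nonzero element of this space is an eigenfunction if it lies in $\mathcal H$, and a resonant state otherwise. This identifies $\mathcal Z$. Complex conjugation gives $\mathcal E_+=\mathcal E_-$. ∎

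## 4. Weighted estimates

Fix $0\le t<\frac12$ and $M>0$. Call a smooth function $\phi(r)$ on $[0,\infty)$ *admissible* if $|\phi(0)|\le M$, (2.3) holds, and for $r\ge1$
$$|\phi'|+|r\phi''|+|r^2\phi'''|\le M,\qquad r\phi'\ge-t,\qquad(1-2t)\phi'^2+r\phi'\phi''\ge-M/r .$$

**Proposition 5.** *Let $\lambda\in\Omega\cap\mathbb R$, $\Lambda u\in\mathcal H^{-1}$ and $f=(P-\lambda)u$. If $\phi$ is admissible, $e^\phi u\in\mathcal H$ and $e^\phi f\in\mathcal H^1$, then*
$$\|e^\phi u\|\le C\|e^\phi f\|_1+C\|\mathbf 1_{|x|\le R}u\|.$$
*The constants $C$ and $R$ are independent of $\lambda$, $\phi$ and $u$.*

*Proof. Step 1: a scalar estimate.* Let $E=\lambda-k>0$, where $k\le k_0$. Let $w\in H^2$ have compact support in $\{r\ge R_1\}$. Put
$$y=e^\phi w,\qquad g=e^\phi(h-E)w,\qquad X=x\cdot\nabla+\tfrac n2,\qquad b=\phi'/r .$$
Then $g=(-\Delta+q-E-\phi'^2)y+(2bX+rb')y$. Integration by parts gives
$$\operatorname{Re}\langle y,g\rangle=\|\nabla y\|^2+\int(q-E-\phi'^2)|y|^2,$$
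$$2\operatorname{Re}\langle Xy,g\rangle=2\|\nabla y\|^2+4\int b|Xy|^2+\int\big(2r\phi'\phi''-r\partial_rq-(r\partial_r)^2b\big)|y|^2 .$$
We have $b\ge-t/r^2$ and $(r\partial_r)^2b=O(1/r)$. Another integration by parts gives $\|r^{-1}Xy\|^2\le\|\nabla y\|^2+C\|y/r\|^2$. Admissibility therefore implies
$$2\operatorname{Re}\langle Xy,g\rangle-(2-4t)\operatorname{Re}\langle y,g\rangle\ge\big((2-4t)E-o(1)\big)\|y\|^2,$$
where $o(1)\to0$ uniformly as $R_1\to\infty$. The first identity also gives $\|\nabla y\|\le C(\|y\|+\|g\|)$. Thus, for a fixed large $R_1$,
$$\|e^\phi w\|\le C\|re^\phi(h-E)w\|.\tag{4.1}$$

*Step 2.* The functions $\chi(x/L)u$ lie in $D(P)$, and $P\chi(x/L)u\to Pu$ in $\mathcal H^{-1}$ as $L\to\infty$. So (2.5) and (2.6) apply to $u$. With $w=B_Fu$ they give
$$(H-\lambda)w=B_Ff-Y^\sharp u,\qquad u=A\Theta w+A\Theta(B-B_F)u+Sf-SWu.\tag{4.2}$$

By Lemma 2, $e^\phi w$ and $e^\phi\nabla w$ are square integrable. Apply (4.1) to the components of $(\chi(x/L)-\chi(x/R_1))w$. The term $re^\phi[\Delta,\chi(x/L)]w$ tends to zero in $L^2$ as $L\to\infty$. The terms involving $\chi(x/R_1)$ are bounded by $C\|e^\phi u\|_{-1}$. By (2.2) and the first identity in (4.2),
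$$\|e^\phi w\|\le C\|e^\phi f\|_1+C\|e^\phi u\|_{-\epsilon}.$$
Since $B-B_F$ and $SW$ belong to $\mathcal O_\epsilon$, the second identity in (4.2) gives the same bound for $\|e^\phi u\|$. Absorbing the part of $\|e^\phi u\|_{-\epsilon}$ outside a large ball finishes the proof. ∎

**Corollary 6.** *Let $\lambda\in\Omega\cap\mathbb R$, $\Lambda u\in\mathcal H^{-1}$, $u\in\mathcal H^{-t}$ with $0\le t<\frac12$, and $f=(P-\lambda)u$. For $m\ge0$ and $0<\kappa\le\kappa_0$,*
$$\|u\|_m\le C_m\big(\|f\|_{m+1}+\|\mathbf 1_{|x|\le R_m}u\|\big),\tag{4.3}$$
$$\|e^{\kappa|x|}u\|\le C\big(\|e^{\kappa|x|}f\|_1+\|u\|\big),\tag{4.4}$$
*whenever the right side is finite. The constants are uniform in $\lambda$ and $\kappa$.*

*Proof.* For (4.3), take
$$\phi=m\log(1+r)-(m+t)\log(1+\eta(1+r)),\qquad 0<\eta\le1 .$$
Then $r\phi'\ge-t$ and $\phi^{(j)}=O((1+r)^{-j})$ for $j\ge1$. So these weights are admissible uniformly in $\eta$, and $e^\phi u\in\mathcal H$. Let $\eta\to0$.

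For (4.4), note first that $u$ lies in every $\mathcal H^m$ by (4.3). Take $\phi=m\log(1+\kappa r/m)$. Then
$$0\le\phi'\le\kappa,\qquad-\phi'\le r\phi''\le0,\qquad|r^2\phi'''|\le2\kappa .$$
These weights are admissible with $t=0$, uniformly in $m$ and $\kappa$. Let $m\to\infty$. ∎

## 5. Embedded eigenvalues: proof of Theorem A(2)

Let $\lambda\in\mathcal I$ be the centre of $\Omega$. Put $Q=P-\lambda$ and $\mathcal R=\bigcup_m\ker Q^m$. By shrinking $\Omega$, we may take $\kappa_0$ arbitrarily close to $\sqrt{\lceil\lambda\rceil-\lambda}$. The decay of the root vectors then follows from (4.4), by induction on $m$.

**Step 1: a closed range estimate.** Put $\mathcal N_m=\ker Q\cap Q^m\mathcal R=Q^m\ker Q^{m+1}$. Let $\mathcal Y$ be the space of $y\in D(Q^{m+1})$ with $Q^{m+1}y\in\mathcal H^{m+1}$. By (4.3), it is a Banach space for the norm $\sum_{i\le m+1}\|Q^iy\|_i$, and
$$\|y\|_{\mathcal Y}\le C\|Q^{m+1}y\|_{m+1}+C\sum_{i\le m}\|\mathbf 1_{|x|\le R}Q^iy\| .$$
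The operators in the last sum are compact on $\mathcal Y$. Therefore $Q^{m+1}:\mathcal Y\to\mathcal H^{m+1}$ has finite-dimensional kernel and closed range. In particular,
$$\operatorname{dist}_{\mathcal H}(Q^my,\mathcal N_m)\le C_m\|Q^{m+1}y\|_{m+1},\qquad y\in\mathcal Y.\tag{5.1}$$
The finite-dimensional spaces $\mathcal N_m$ decrease. Hence $\mathcal N_m=\mathcal N_\infty$ for all $m\ge m_0$, for some $m_0$.

**Step 2: $\mathcal N_\infty=\{0\}$.** Put $\mathcal R_\infty=\bigcap_mQ^m\mathcal R$. For $u\in\mathcal R_\infty$, the sets $\{y\in Q^m\mathcal R:Qy=u\}$ are nonempty decreasing translates of $\mathcal N_m$. So they are constant for $m\ge m_0$. Hence $Qy=u$ has a solution $y\in\mathcal R_\infty$ orthogonal to $\mathcal N_\infty$.

Suppose $0\ne u_0\in\mathcal N_\infty$. We obtain vectors $u_j\in\mathcal R_\infty$ with $Qu_j=u_{j-1}$ and $u_j\perp\mathcal N_\infty$ for $j\ge1$. By (5.1), $\|u_j\|\le C\|u_{j-1}\|_{m_0+1}$. Inserting this into (4.4) gives
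$$\|e^{\kappa|x|}u_j\|\le\frac C{\kappa'-\kappa}\|e^{\kappa'|x|}u_{j-1}\|,\qquad\frac{\kappa_0}2\le\kappa<\kappa'\le\kappa_0,$$
with $C$ independent of $j$. Iterating $j$ times with steps $\kappa_0/(2j)$ yields $\|u_j\|_s\le(C_1j)^j$.

For small $\zeta=z-\lambda$, take $m=\lfloor1/(eC_1|\zeta|)\rfloor$ and put $U_z=\sum_{j=0}^m\zeta^ju_j$. Then $\|\zeta^ju_j\|_s\le e^{-j}$ for $1\le j\le m$. By dominated convergence, $U_z\to u_0$ in $\mathcal H^s$ as $z\to\lambda$. Moreover,
$$\|(P-z)U_z\|_s=\|\zeta^{m+1}u_m\|_s\le Ce^{-c/|\zeta|}.$$
Since $U_z=R(z)(P-z)U_z$ off the spectrum, (3.2) gives $|d(z)|\le Ce^{-c/|z-\lambda|}$ near $\lambda$. This contradicts (U).

**Step 3: conclusion.** Since $\mathcal N_{m_0}=\{0\}$, we have $\mathcal R=\ker Q^{m_0}$, which is finite-dimensional.

Let $Pu=\lambda'u$ with $\|u\|=1$, $\lambda'\in\Omega\cap\mathbb R$ and $\lambda'\ne\lambda$. Apply (5.1) with $m=m_0$ to $y=(\lambda'-\lambda)^{-m_0}u$, and then apply (4.3) at $\lambda'$. This gives
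$$1\le C|\lambda'-\lambda|\,\|u\|_{m_0+1}\le C'|\lambda'-\lambda| .$$
So real eigenvalues do not accumulate at $\lambda$. ∎

## 6. Below the first positive threshold: proof of Theorem A(3)

Here $k_0=0$. Thus $J=1$ on $\mathcal K$, $B=A^*J$ and $H=h$.

**Exceptional energies are eigenvalues.** Let $\lambda\in(0,1)$ and $(1+K(\lambda))f=0$ with $f\neq0$. Take $s$ close to $\frac12$. For $z=\lambda+i\eta$, $\eta\ge0$, write
$$g_z=\Theta Bf,\qquad w_z=(h-z)^{-1}g_z,\qquad u_z=G(z)f=A_Fw_z+Sf .$$
By (S1), $\eta\|w_z\|^2=\operatorname{Im}\langle g_z,w_z\rangle$ is bounded as $\eta\downarrow0$. Since $JP$ is self-adjoint,
$$\eta|\langle Ju_z,u_z\rangle|\le|\langle Ju_z,(P-z)u_z\rangle|\le\|u_z\|_{-s}\|(1+K(z))f\|_s\longrightarrow0 .$$

The identity $B_FA_F=e^{4\Delta}$ gives $\langle Ju_z,u_z\rangle=\|e^{2\Delta}w_z\|^2+O(\eta^{-1/2})$. Hence $\eta\|e^{2\Delta}w_z\|^2\to0$. For small $\delta$, (2.4) gives $\|w_z\|\le C\|e^{4\Delta}w_z\|+C\|g_z\|$. Therefore $\eta\|w_z\|^2\to0$.

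The non-negative form $\operatorname{Im}\langle g,(h-\lambda-i0)^{-1}g\rangle$ thus vanishes at $g_\lambda$. By the Cauchy–Schwarz inequality for this form,
$$w_\lambda=(h-\lambda-i0)^{-1}g_\lambda=(h-\lambda+i0)^{-1}g_\lambda .$$
Subtracting the two radiation conditions (S2) gives $w_\lambda\in L^{2,s-1}$. Hence $u_\lambda\in\mathcal H^{s-1}$.

Now Corollary 6 applies with $t=1-s<\frac12$ and gives $u_\lambda\in\mathcal H$. By Lemma 3, $u_\lambda\ne0$, so it is an eigenfunction. Under (1.1), formula (3.3) then shows that there are no resonant states at $\lambda$.

**Non-real eigenvalues.** If $Pu=zu$ and $Pu'=z'u'$, then $(z'-\bar z)\langle Ju,u'\rangle=0$. Let $\mathcal M$ be the closed span of the eigenvectors with $\operatorname{Im}z>0$. Then $\langle Ju,u\rangle=0$ for every $u\in\mathcal M$. Since $N\ge(1-J)/2$, each such eigenvector satisfies
$$\operatorname{Re}z\,\|u\|^2=\langle u,Nu\rangle\ge\tfrac12\|u\|^2 .$$

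The space $\mathcal M$ is invariant under $R(-1)$. Fix $\lambda\in(0,1)$. We claim that the restriction of $R(-1)-(\lambda+1)^{-1}$ to $\mathcal M$ has closed range and finite-dimensional kernel.

If not, there is a weakly null sequence of unit vectors $y_j\in\mathcal M$ on which this operator tends to zero. Put $u_j=(\lambda+1)R(-1)y_j\in\mathcal M$. Then $\|u_j\|\to1$, $(P-\lambda)u_j\to0$, and $u_j\to0$ weakly in $D(P)$. By compactness of $W$, also $(P_0-\lambda)u_j\to0$. So (2.5) gives $u_j=e^{4\lambda}ABu_j+o(1)$, and
$$0=\langle Ju_j,u_j\rangle=e^{4\lambda}\|Bu_j\|^2+o(1).$$
It follows that $u_j\to0$, a contradiction.

By the punctured neighbourhood theorem for semi-Fredholm operators [K, Theorem IV.5.31], $\dim\ker(R(-1)|_{\mathcal M}-\mu)$ is constant for $\mu\ne(\lambda+1)^{-1}$ near $(\lambda+1)^{-1}$. The constant is zero, because the non-real spectrum is discrete. Hence there are no non-real eigenvalues near $\lambda$. ∎

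## 7. Stretched exponential decay: proof of Theorem A(4)

Take $F=0$. Then $K=WR_0$, with
$$R_0(z)=A(-\Delta+N-z)^{-1}\Theta B+S.\tag{7.1}$$
Put $\varpi=e^{-c\langle x\rangle^{1/2}/3}$. The operator $K(z)$ maps $\mathcal H^s$ compactly into $\varpi\mathcal H$. We may therefore construct the determinant $d$ of Proposition 4 on $\varpi\mathcal H$, without changing its zeros.

Let $\Gamma_E(x)$ be the outgoing Green function of $-\Delta-E$. By its Hankel function formula, it is holomorphic in $E$ near any positive number, and
$$|\Gamma_E(x)|\le C(1+|x|^{1-n})e^{C(\operatorname{Im}E)_-|x|},\qquad y_-=\max(-y,0).$$
Apply Cauchy's inequality on a circle of radius $\min(c_1,m/|x|)$, with $c_1$ small. For $\operatorname{Im}E\ge0$ this gives
$$|\partial_E^m\Gamma_E(x)|\le C^{m+1}(1+|x|^{1-n})(m!+|x|^m).$$
Since $\varpi(x)\varpi(y)\le e^{-c|x-y|^{1/2}/3}$, Young's inequality yields
$$\|\partial_E^m\,\varpi(-\Delta-E)^{-1}\varpi\|\le C^{m+1}(m!)^2 .$$

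By (7.1) and (2.2), $K(z)$ obeys Gevrey bounds of the same form on $\varpi\mathcal H$. Such bounds are preserved by products and by inversion. Therefore $|d^{(m)}|\le C^{m+1}(m!)^2$ on $\Omega_+$.

Suppose that zeros of $d$ accumulate at the centre $\lambda$. Then every Taylor coefficient of $d$ at $\lambda$ vanishes, and
$$|d(z)|\le\inf_m C^{m+1}m!\,|z-\lambda|^m\le C'e^{-c'/|z-\lambda|}.$$
This contradicts (U). ∎

## 8. Construction of one real resonance

We turn to Theorem B. Let $\lambda_0\in(k_0,k_0+1)$ with $k_0\ge1$. Take $F=0$ and $s=\frac23$, and write $\mu_k(z)=\sqrt{z-k}$ for $k\le k_0$.

### 8.1 Radial reduction

From now on, potentials are real and radial. We restrict all operators to functions satisfying $u(Ox,Ov)=u(x,v)$ for every $O\in O(n)$. This subspace is preserved by $P_0,W,A,B,S$ and $J$.

Represent such a function by $u(r)=|S^{n-1}|^{1/2}r^{(n-1)/2}u(re_1,\cdot)$. This is a unitary identification with $L^2(\mathbb R_+;\mathfrak h)$, where $\mathfrak h\subset L^2(\mathbb R^n_v)$ consists of the functions invariant under the stabilizer of $e_1$. In this representation,
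$$W=-V'(r)\partial,\qquad\partial=\partial_{v_1}.$$
Put $\mathfrak e_k=\mathfrak E_k\cap\mathfrak h$, and write $\tau_\mu=\tau_{\mu e_1}$ for real $\mu$. The spaces $\mathfrak e_0$ and $\mathfrak e_1$ are spanned by $\psi_0$ and $\psi_1=v_1\psi_0$ respectively. We identify both with $\mathbb C$.

For fixed $r$, an invariant $\mathfrak E_k$-valued function is $\psi_0(v)$ times a polynomial in $v\cdot x/r$ and $|v|^2$. It contains only spherical harmonics in $x$ of degrees $\ell\le k$ with $\ell\equiv k\pmod2$. On degree $\ell$, the operator $(-\Delta-\mu^2)^{-1}$ has the Bessel kernel
$$g_\nu(\mu;r,r')=\tfrac{i\pi}2\sqrt{rr'}\,\mathsf J_\nu(\mu r_<)\,\mathsf H^{(1)}_\nu(\mu r_>),\qquad\nu=\ell+\tfrac n2-1,$$
where $r_<=\min(r,r')$ and $r_>=\max(r,r')$. For $n=1$, the degrees $0$ and $1$ are the even and odd functions.

Standard Bessel asymptotics give, for complex $\mu$ near a positive number,
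$$|g_\nu|\le Ce^{(\operatorname{Im}\mu)_-(r+r')}.\tag{8.1}$$
For real $\mu>0$ and $r,r'\ge L$, they give
$$g_\nu=\frac i{2\mu}\Big(e^{i\mu|r-r'|}+(-1)^k\sigma e^{i\mu(r+r')}\Big)+O(L^{-1}),\qquad\sigma=e^{-i\pi(n-1)/2}.\tag{8.2}$$

Let $(\iota_Lb)(r)=L^{-1/2}b(r/L)$. For real $\mu$ and $b\in L^2(\mathbb R_+;\mathfrak e_k)$,
$$\big\|\Lambda(A-e^{-2\mu^2}\tau_\mu)\,e^{i\mu r}\iota_Lb\big\|\longrightarrow0\qquad(L\to\infty).\tag{8.3}$$
Indeed, by uniform boundedness it suffices to take $b\in C_c^\infty$. Then $e^{i\mu r}\iota_Lb$ represents $L^{-n/2}e^{i\mu|x|}\tilde b(x/L)$ with $\tilde b\in C_c^\infty(\mathbb R^n\setminus0)$. Insert $|x-y|=|x|-y\cdot x/|x|+O(|y|^2/|x|)$ into the convolution with the Gaussian kernel of $A$. The leading term is the symbol of $A$ at $\xi=\mu x/|x|$, and the error is $O(L^{-1})$ in norm.

For $\lambda>0$ and $f\in\mathcal H^s$, define the far-field amplitude
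$$a(\lambda,f)=\int_0^\infty\sqrt r\,\mathsf J_{n/2-1}(\sqrt\lambda\,r)\,(Bf)_0(r)\,dr ,$$
where the subscript denotes the $\mathfrak e_0$-component. It is continuous in $(\lambda,f)$. Up to a nonzero factor, it is the Fourier transform of the radial function $(Bf)_0$ on the sphere $|\xi|^2=\lambda$. Since $(-\Delta-\lambda)(BR_0(\lambda)f)_0=(Bf)_0$, Plancherel's theorem shows that
$$a(\lambda,f)\ne0\quad\Longrightarrow\quad R_0(\lambda)f\notin\mathcal H.\tag{8.4}$$

### 8.2 Coupling the first two channels

**Proposition 7.** *There is a radial $V_1\in C_c^\infty$ such that, on invariant functions, $\ker(1+W_{V_1}R_0(\lambda_0))$ is spanned by a single vector $f_1$, and $a(\lambda_0,f_1)\ne0$.*

*Proof.* Write $\mu_k=\mu_k(\lambda_0)$ and $r=Lt$.

*Step 1: the resolvent on a distant shell.* Let $\mathcal B$ be the space of families $b=(b_k^\pm)_{k\le k_0}$ with $b_k^\pm\in L^2([1,2];\mathfrak e_k)$. Define
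$$(\Phi_Lb)(t)=\sum_{k,\pm}e^{\pm iL\mu_kt}\tau_{\pm\mu_k}b_k^\pm(t).$$
Define a compact operator $T$ on $\mathcal B$ by
$$(Tb)_k^+(t)=\frac i{2\mu_k}\Big(\int_1^tb_k^++(-1)^k\sigma\int_1^2b_k^-\Big),\qquad(Tb)_k^-(t)=\frac i{2\mu_k}\int_t^2b_k^- .$$
We claim that, after compression to $L^2([1,2];\mathfrak h)$,
$$L^{-1}\partial\,\iota_L^*R_0(\lambda_0)\iota_L=\partial\,\Phi_LT\Phi_L^\sharp+o(1)\quad\text{in norm}.\tag{8.5}$$

Use (7.1). The contribution of $S$ is $O(L^{-1})$. By the Gaussian decay of the kernels of $A$ and $B$, we may restrict the middle resolvent to $L/2\le r,r'\le3L$. By (8.2), after rescaling and division by $L$ it is, up to $O(L^{-1})$, a sum of fixed compact operators placed between the phases $e^{\pm iL\mu_kt}$. Their compressions to $[1,2]$ are the entries of $T$.

Composing with a compact operator turns the strong convergence (8.3) into norm convergence. So we may replace $A$ by $e^{-2\mu_k^2}\tau_{\pm\mu_k}$, and $B$ by the $\sharp$-adjoint of this operator. The two factors $e^{-2\mu_k^2}$ cancel $\Theta=e^{4\mu_k^2}$. This proves (8.5).

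*Step 2: averaging.* Put $\omega=\mu_0+\mu_1$. Fix a real $g\in C_c^\infty(1,2)$ with $\int g=1$. For $\gamma\in\mathbb C$, let
$$V(r)=L^{-1}g(r/L)\,2\operatorname{Re}\frac{\gamma e^{i\omega r}}{i\omega},\qquad M_L(t)=g(t)\big(\gamma e^{iL\omega t}+\bar\gamma e^{-iL\omega t}\big).$$
Then $LV'(Lt)=M_L(t)+O(L^{-1})$. Every element of $\ker(1+WR_0(\lambda_0))$ is supported in $[L,2L]$. Writing it as $\iota_Lf$, we can express its equation as
$$(1+\varepsilon_L)f=M_L\partial\Phi_LT\Phi_L^\sharp f .$$
Here $\varepsilon_L$ is continuous in $\gamma$, and $\|\varepsilon_L\|\to0$ locally uniformly in $\gamma$.

Using the polar decomposition, factor $T=T_1T_2$ with both factors compact. The map $f\mapsto T_2\Phi_L^\sharp f$ identifies the solution space with $\ker(1-\mathsf K_L(\gamma))$, where
$$\mathsf K_L(\gamma)=T_2\Phi_L^\sharp(1+\varepsilon_L)^{-1}M_L\partial\Phi_LT_1 .$$
By the Riemann–Lebesgue lemma, the multiplication operator $\Phi_L^\sharp M_L\partial\Phi_L$ converges weakly to its non-oscillating part $M_\gamma$. Hence $\mathsf K_L(\gamma)\to\mathsf K(\gamma)=T_2M_\gamma T_1$ in norm, locally uniformly in $\gamma$.

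Since $\mu_0>\mu_1>\dots>0$, the only solutions of $|\mu_j\pm\mu_k|=\omega$ have the plus sign and $\{j,k\}=\{0,1\}$. For real $\mu,\mu'$ with $|\mu-\mu'|=\omega$, a Gaussian integral gives
$$\int\tau_\mu\psi_0\;\partial\tau_{\mu'}\psi_1\,dv=-\int\tau_{\mu'}\psi_1\;\partial\tau_\mu\psi_0\,dv=\mathfrak m:=\tfrac12(1+\omega^2)e^{\omega^2/2}.$$
So the only nonzero components of $M_\gamma b$ are
$$(M_\gamma b)_0^+=\mathfrak mg\gamma b_1^-,\quad(M_\gamma b)_0^-=\mathfrak mg\bar\gamma b_1^+,\quad(M_\gamma b)_1^+=-\mathfrak mg\gamma b_0^-,\quad(M_\gamma b)_1^-=-\mathfrak mg\bar\gamma b_0^+ .$$

*Step 3: the limit problem.* The equation $b=TM_\gamma b$ is the boundary value problem
$$(b_k^\pm)'=\pm\frac i{2\mu_k}(M_\gamma b)_k^\pm,\qquad b_k^-(2)=0,\qquad b_k^+(1)=(-1)^k\sigma b_k^-(1).$$
The components with $k\ge2$ vanish. Write
$$\mathfrak m\gamma=2\sqrt{\mu_0\mu_1}\,\varrho e^{i\theta},\qquad c_k^\pm=\sqrt{\mu_k}\,b_k^\pm,\qquad\varphi(t)=\varrho\int_t^2g .$$
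The solutions of the differential equations that satisfy the conditions at $t=2$ are
$$c_0^+=\alpha_0\cos\varphi,\quad c_1^+=\alpha_1\cos\varphi,\quad c_0^-=ie^{-i\theta}\alpha_1\sin\varphi,\quad c_1^-=-ie^{-i\theta}\alpha_0\sin\varphi .$$
The conditions at $t=1$ become
$$\alpha_0\cos\varrho=i\sigma e^{-i\theta}\alpha_1\sin\varrho,\qquad\alpha_1\cos\varrho=i\sigma e^{-i\theta}\alpha_0\sin\varrho .$$
Their determinant is $\cos^2\varrho-(i\sigma e^{-i\theta})^2\sin^2\varrho$.

Let $\gamma_0$ correspond to $\varrho=\pi/4$ and $e^{i\theta}=i\sigma$. At $\gamma_0$ the solution space is one-dimensional, given by $\alpha_0=\alpha_1$. The differential of the determinant there is $-2\,d\varrho+i\,d\theta$, so its modulus is at least $c|\gamma-\gamma_0|$ nearby. Variation of constants and Cramer's rule give $\|(1-TM_\gamma)^{-1}\|\le C/|\gamma-\gamma_0|$. The same bound therefore holds for
$$(1-\mathsf K(\gamma))^{-1}=1+T_2M_\gamma(1-TM_\gamma)^{-1}T_1 .$$

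*Step 4: an exact resonance.* The kernel and cokernel of $1-\mathsf K(\gamma_0)$ are one-dimensional. Choose a vector $e_-$ and a functional $e_+$ such that
$$\begin{pmatrix}1-\mathsf K(\gamma)&e_-\\ e_+&0\end{pmatrix}^{-1}=\begin{pmatrix}\mathsf E&\mathsf E_+\\ \mathsf E_-&\mathsf e(\gamma)\end{pmatrix}$$
exists near $\gamma_0$. The scalar $\mathsf e$ is smooth in $\gamma$ and vanishes exactly when $1-\mathsf K$ has a kernel. That kernel is then spanned by $\mathsf E_+$. Otherwise $(1-\mathsf K)^{-1}=\mathsf E-\mathsf E_+\mathsf e^{-1}\mathsf E_-$.

Since $\mathsf E_\pm\ne0$, Step 3 gives $\mathsf e(\gamma_0)=0$ and $|\mathsf e(\gamma)|\ge c|\gamma-\gamma_0|$. So the real differential of $\mathsf e$ at $\gamma_0$ is invertible, and $\mathsf e$ has winding number $\pm1$ on small circles about $\gamma_0$.

The corresponding continuous scalars for $\mathsf K_L$ converge uniformly to $\mathsf e$. They therefore have zeros $\gamma_L\to\gamma_0$. For $\gamma=\gamma_L$ the kernel of $1+WR_0(\lambda_0)$ is one-dimensional. It is spanned by a vector $\iota_Lf_L$, with $f_L$ bounded and $T\Phi_L^\sharp f_L\to b$ in $\mathcal B$, where $b$ is a nonzero solution of the limit problem. The convergence is uniform in $t$, because $T\Phi_L^\sharp f_L$ is bounded in $H^1(1,2)$.

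Finally, $\sqrt r\,\mathsf J_{n/2-1}(\mu_0r)$ is a nonzero multiple of $e^{-i\mu_0r}+\sigma e^{i\mu_0r}$, up to $O(r^{-1})$. Pairing (8.3) with $\iota_Lf_L$ gives, for some $c\ne0$,
$$L^{-1/2}a(\lambda_0,\iota_Lf_L)=c\,(T\Phi_L^\sharp f_L)_0^+(2)+o(1)\longrightarrow c\,\alpha_0/\sqrt{\mu_0}\ne0 .$$
Any sufficiently large $L$ gives the required $V_1$. ∎

## 9. Proof of Theorem B

### 9.1 A scalar function that detects eigenvalues and resonances

Put $|V|_*=\sup\langle x\rangle^{4/3}|\nabla V|$, so that $\|W_VR_0(z)\|_{\mathcal H^s\to\mathcal H^s}\le C|V|_*$. Let $u_1=R_0(\lambda_0)f_1$. Choose an invariant $e\in C_c^\infty$ with $\beta(e,u_1)=1$. Consider the system
$$(1+W_VR_0(z))f-\mathcal D\,e=0,\qquad\beta(e,R_0(z)f)=1,\tag{9.1}$$
with unknowns $(f,\mathcal D)\in\mathcal H^s\times\mathbb C$.

At $(\lambda_0,V_1)$, the operator on the left is Fredholm of index zero. It is also injective. Indeed, pairing the first equation with $u_1$ gives $\mathcal D=0$, so $f$ is a multiple of $f_1$. The homogeneous second equation then gives $f=0$.

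Hence there are a disc $\Omega$ about $\lambda_0$ and $\delta_0>0$ such that this operator has a uniformly bounded inverse for $z\in\Omega_+$ and $|V-V_1|_*\le\delta_0$. The solution $f(z,V)$, $\mathcal D(z,V)$ is continuous in $(z,V)$, and holomorphic in $z$ in the interior of $\Omega_+$. Write $u(z,V)=R_0(z)f(z,V)$. After shrinking $\Omega$ and $\delta_0$, we have for all real $\lambda,\lambda'\in\Omega$
$$a(\lambda,f(\lambda,V))\ne0,\qquad\mu_0(\lambda)+\mu_1(\lambda)<2\mu_0(\lambda').\tag{9.2}$$

A non-real zero of $\mathcal D(\cdot,V)$ is an eigenvalue of $P$, with eigenfunction $u$. A real zero belongs to $\mathcal E_+$, by (8.4).

We next continue $\mathcal D$ slightly below the real axis. Suppose that $V$ and $e$ are supported in $r\le2L$. Then so is $f$, and (9.1) involves only $\mathbf 1_{r\le2L}R_0(z)\mathbf 1_{r\le2L}$. By (7.1), (8.1) and the Gaussian decay of the kernels of $A$ and $B$, this operator continues holomorphically across the real axis. For a fixed real $\lambda$ in the interior of $\Omega$,
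$$\sup_{|z-\lambda|\le2/L}\big\|\mathbf 1_{r\le2L}\Lambda(R_0(z)-R_0(\lambda))\mathbf 1_{r\le2L}\big\|_{\mathcal H^s\to\mathcal H^{-s}}\longrightarrow0\qquad(L\to\infty).\tag{9.3}$$

To see this, put $\varpi_L=\langle r\rangle^{-s}e^{-C_0r/L}$ with $C_0$ large. By (8.1) and dominated convergence, the kernels
$$\varpi_L(r)\big[g_\nu(\mu_k(z);r,r')-g_\nu(\mu_k(\lambda);r,r')\big]\varpi_L(r')$$
tend to zero in Hilbert–Schmidt norm. The operators $\varpi_L\Lambda A\varpi_L^{-1}$ and $\varpi_L^{-1}B\varpi_L$ are uniformly bounded, and $\varpi_L$ is comparable to $\langle r\rangle^{-s}$ on $r\le2L$. Since $\Theta$ and $S$ are holomorphic, (9.3) follows.

Thus, for large $L$, the system (9.1) remains uniformly invertible on functions supported in $r\le2L$ throughout the disc $|z-\lambda|\le2/L$. In particular, $\mathcal D(\cdot,V)$ is holomorphic near $\lambda$ whenever $V$ has compact support.

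For two such potentials $V$ and $\tilde V=V+U$, symmetry of $R_0$ gives $\beta(u,\tilde f)=\beta(f,\tilde u)$. Substituting (9.1) yields $\tilde{\mathcal D}-\mathcal D=\beta(u,W_U\tilde u)$. Uniform invertibility gives $\|\tilde f-f\|_s\le C|U|_*$. Hence, uniformly on that disc and in $L$,
$$\mathcal D(z,V+U)=\mathcal D(z,V)+\beta\big(u(z,V),W_Uu(z,V)\big)+O(|U|_*^2).\tag{9.4}$$

### 9.2 Creating zeros and raising their order

**Lemma 8.** *Let $j\ge1$, and let $V\in C_c^\infty$ satisfy $|V-V_1|_*<\delta_0$. Suppose that $\mathcal D(\cdot,V)$ vanishes to order at least $j$ on a finite set $\Sigma$ of real interior points of $\Omega$. Then for all large $L$ there is a real radial $U\in C_c^\infty(\{L<|x|<2L\})$ such that:*

* *$\partial^\alpha U=O(L^{-j-1})$ for every $\alpha$;*
* *$\mathcal D(\cdot,V+U)$ vanishes to order at least $j+1$ on $\Sigma\cup(\Sigma+1/L)$;*
* *$\mathcal D(\cdot,V+U)$ vanishes on $\Sigma+i/L$.*

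*Proof.* Take
$$U(r)=L^{-j-1}\sum_{\lambda'\in\Sigma}2\operatorname{Re}\big(g_{\lambda'}(r/L)\,e^{-2i\sqrt{\lambda'}\,r}\big).$$
Each $g_{\lambda'}$ ranges over a bounded subset of a finite-dimensional complex space $\mathcal G_{\lambda'}\subset C_c^\infty(1,2)$, chosen below. Then $|U|_*=O(L^{1/3-j})$, so $|U|_*^2=o(L^{-j})$.

Fix $\lambda\in\Sigma$ and write $\mu_k=\mu_k(\lambda)$. Let $z=\lambda+\zeta/L$ with $|\zeta|\le2$. The function $f(z,V)$ is supported in a fixed ball. So $Bf$ has Gaussian decay, and $\Lambda Sf$ decays exponentially.

By the Bessel kernel formula, the $k$-th component of $(-\Delta+N-z)^{-1}\Theta Bf$ on $[L/2,3L]$ equals $e^{i\mu_k(z)r}$ times a fixed vector of $\mathfrak e_k$, up to $o(1)$. For $k=0$ this vector is a nonzero multiple of $a(\lambda,f(\lambda,V))\psi_0$. Now (8.3) gives
$$u(z,V)(Lt)=\sum_{k\le k_0}e^{iL\mu_kt}\,e^{i\zeta t/(2\mu_k)}\,\tau_{\mu_k}p_k+o(1)$$
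in $L^2([1,2],dt;D(\Lambda))$, uniformly in $\zeta$. Here $p_k\in\mathfrak e_k$, and $p_0=a_\lambda\psi_0$ with $a_\lambda\ne0$ by (9.2).

Insert this expansion into $\beta(u,W_Uu)$. The frequencies that occur are $L(\mu_k+\mu_{k'}\pm2\sqrt{\lambda'})$. By (9.2), such a frequency vanishes only for the minus sign with $k=k'=0$ and $\lambda'=\lambda$. Also
$$\int(\tau_\mu\psi_0)(-v)\,\partial\tau_\mu\psi_0(v)\,dv=-i\mu e^{2\mu^2}.$$
By (9.4) and the Riemann–Lebesgue lemma,
$$L^j\,\mathcal D(\lambda+\zeta/L,V+U)\longrightarrow b_\lambda\zeta^j+2\lambda e^{2\lambda}a_\lambda^2\int_1^2g_\lambda(t)e^{i\zeta t/\sqrt\lambda}\,dt,\tag{9.5}$$
where $b_\lambda$ is the $j$-th Taylor coefficient of $\mathcal D(\cdot,V)$ at $\lambda$. The convergence is uniform for $|\zeta|\le2$ and bounded $(g_{\lambda'})$.

For a holomorphic function of $\zeta$, record its derivatives of orders $0,\dots,j$ at $0$ and at $1$, and its value at $i$. This gives a vector in $\mathbb C^{2j+3}$. The functions
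$$t^p,\quad t^pe^{it/\sqrt\lambda}\quad(0\le p\le j),\qquad e^{-t/\sqrt\lambda}$$
are linearly independent on $(1,2)$. We can therefore choose $\mathcal G_\lambda$ so that the vector recorded from the integral in (9.5) defines an isomorphism $\mathcal G_\lambda\to\mathbb C^{2j+3}$.

The vectors recorded from the left sides of (9.5) define a continuous map
$$\bigoplus_{\lambda\in\Sigma}\mathcal G_\lambda\longrightarrow(\mathbb C^{2j+3})^\Sigma .$$
By Cauchy's inequalities, this map converges uniformly on bounded sets to an invertible affine map. By Brouwer's theorem, it has a zero in a fixed ball for all large $L$. This zero gives the required $U$. ∎

### 9.3 Conclusion

Start with $V_1$ and $\Sigma_1=\{\lambda_0\}$; by construction $\mathcal D(\lambda_0,V_1)=0$. Apply Lemma 8 successively for $j=1,2,\dots$, putting
$$V_{j+1}=V_j+U_j,\qquad\Sigma_{j+1}=\Sigma_j\cup(\Sigma_j+1/L_j).$$
Set $\delta_1=\delta_0/4$, and require that the disc $|z-\lambda_0|\le4/L_1$ lie in $\Omega$. At step $j$, choose $L_j$ so large that $L_j\ge3L_{j-1}$ when $j\ge2$, and
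$$|U_j|_*\le\delta_j,\qquad\sup\langle x\rangle^j|\partial^\alpha U_j|\le2^{-j}\quad(|\alpha|\le j).$$

The function $\mathcal D(\cdot,V_{j+1})$ vanishes on $\Sigma_j+i/L_j$. It is not identically zero, because the non-real spectrum is discrete. By Rouché's theorem we can choose $\delta_{j+1}\le\delta_j/2$ with the following property: if $|V-V_{j+1}|_*\le2\delta_{j+1}$, then $\mathcal D(\cdot,V)$ has a zero within $1/(2L_j)$ of each point of $\Sigma_j+i/L_j$.

The series $V=V_1+\sum_jU_j$ converges in $\mathcal S(\mathbb R^n)$, and $|V-V_j|_*\le2\delta_j$ for every $j$. By continuity, $\mathcal D(\cdot,V)$ vanishes on the closure of $\bigcup_j\Sigma_j$. This closure is the Cantor set
$$\mathcal C=\Big\{\lambda_0+\sum_{j\ge1}\frac{\varepsilon_j}{L_j}:\ \varepsilon_j\in\{0,1\}\Big\}.$$
Hence $\mathcal C\subset\mathcal E_+=\mathcal E_-$.

For every $j$, the operator $P$ has a non-real eigenvalue within $3/(2L_j)$ of each point of $\Sigma_j$. Every point of $\mathcal C$ lies within $3/(2L_j)$ of $\Sigma_j$. So every point of $\mathcal C$ is a limit of non-real eigenvalues. ∎
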